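\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\Coh}{\mathbf{C}(\omega_1)}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\sm}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}

\title[Hamel bases of the plane and of the line]{A Hamel basis of $\RR^2$ yields a Hamel basis of $\RR$}
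\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in $\ZF$ that if $\RR^2$ has a basis over $\QQ$, then so does $\RR$. This answers a question of Schilhan and Zapletal. More generally, a Polish vector space has a basis whenever it is a direct summand of a vector space with a basis. The same method shows in $\ZF$ that any two bases of a Polish vector space have the same cardinality, and that a Hamel basis yields a group isomorphism between $\RR$ and $\RR^2$. The equivalence does not extend to infinite powers: there is a model of $\ZF+\DC$ in which $\RR$ has a Hamel basis and $\RR^\omega$ has none.
\end{abstract}

\maketitle

\section{Introduction}

This paper compares, without the Axiom of Choice, the assertions that various familiar vector spaces have a basis. By a \textbf{Hamel basis} we mean a basis over $\QQ$.

If $B$ is a Hamel basis of $\RR$, then $(B\times\{0\})\cup(\{0\}\times B)$ is a Hamel basis of $\RR^2$. In the other direction, projecting a basis of $\RR^2$ to the first coordinate gives only a spanning subset of $\RR$, and the usual way of thinning it out needs a well-ordering. Larson and Shelah record the following problem as open, and attribute it to Schilhan and Zapletal \cite[Section 3]{LS}.

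\begin{question}\label{q:SZ}
If $\RR^2$ has a Hamel basis, must $\RR$ have one?
\end{question}

A related question was posted by Forster \cite{Forster}.

\begin{question}\label{q:Forster}
How much choice is needed to show that $(\RR,+)$ and $(\RR^2,+)$ are isomorphic?
\end{question}

The textbook proof of this isomorphism uses choice twice: once to obtain a Hamel basis $B$, and once more to obtain a bijection between $B$ and $B\times 2$.

We answer Question \ref{q:SZ} positively, and we show that the second use of choice in the textbook proof can be removed. Neither result needs the Principle of Dependent Choices ($\DC$), or even Countable Choice.

In Section \ref{s:general} we prove a general theorem. A \textbf{Polish vector space} is a vector space, over any field, that carries a complete, separable, translation-invariant metric.

\begin{mainthm}[$\ZF$, see Theorem \ref{t:summand}]
Let $X$ be a Polish vector space which is a direct summand of a vector space with a basis. Then every direct summand of $X$, and in particular $X$ itself, has a basis.
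\end{mainthm}

Section \ref{s:main} contains the answer to Question \ref{q:SZ} and the results on cardinalities of bases.

\begin{mainthm}[$\ZF$, see Theorems \ref{t:equiv}, \ref{t:dimension} and \ref{t:iso}]
Let $1\le n<\omega$.
\begin{enumerate}
\item $\RR^n$ has a Hamel basis if and only if $\RR$ has one.
\item Any two bases of a Polish vector space have the same cardinality.
\item If $B$ is a Hamel basis of $\RR$, then $|B\times\omega|=|B|$. Hence $(\RR,+)\cong(\RR^n,+)$.
\end{enumerate}
\end{mainthm}

By Theorem 1, a Hamel basis of $\RR^\omega$ also yields one of $\RR$. In Section \ref{s:model} we show that this implication is strict.

\begin{mainthm}[see Theorem \ref{t:model}]
If $\ZF$ is consistent, then so is
\[ \ZF+\DC+\text{``$\RR$ has a Hamel basis''}+\text{``$\RR^\omega$ has no Hamel basis''}. \]
\end{mainthm}

These results decide all implications, over $\ZF$ and over $\ZF+\DC$, between the statements ``$\RR^n$ has a Hamel basis'' for $1\le n\le\omega$.

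\subsection{Overview of Hamel bases without choice}

Blass proved that the existence of bases in all vector spaces implies the Axiom of Choice \cite{Blass}. A Hamel basis of $\RR$ is much weaker. Beriashvili, Schindler, Wu and Yu found one in Cohen's first model \cite{BSWY}, so it does not yield a well-ordering of $\RR$. The same is true in the presence of $\DC$ \cite{SWY,BCSWY}. Relative to an inaccessible cardinal, it does not yield a nonprincipal ultrafilter on $\omega$ either \cite[Corollary 12.2.10]{GST}.

On the other hand, a Hamel basis gives a discontinuous endomorphism of $(\RR,+)$, and Larson and Zapletal showed that such an endomorphism gives a Vitali set \cite{LZ}. Neither implication can be reversed. For the second this is shown in \cite{GST}, and for the first it is the main result of Larson and Shelah \cite{LS}.

As for Question \ref{q:SZ}, it is observed in \cite{LS} that a Hamel basis of $\RR^2$ gives a discontinuous endomorphism of $\RR$. So this principle was known to lie between the two statements separated in that paper. Our result shows that it is equivalent to the stronger one.

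L\"auchli showed that, without choice, a vector space can have two bases of different cardinalities \cite{Lauchli}. Halpern ruled this out using the Boolean Prime Ideal Theorem \cite{Halpern}. By the result on ultrafilters quoted above, that hypothesis is not available from a Hamel basis alone.

\subsection{More on the method}

In Cohen's first model, the reals are stratified by the inner models $L[a]$, where $a$ is a finite set of Cohen reals. Each of them has a canonical well-ordering, and the Hamel basis of \cite{BSWY} is built by recursion on $a$. We show that a basis creates a similar stratification in any model of $\ZF$. The strata are the degrees of ordinal definability relative to the basis. There are two difficulties.

The first is that a recursion requires the relevant degrees to be well-founded. We prove this by summing a series along a descending sequence of degrees (Lemma \ref{l:wf}). Playing infinite sums against finite supports is a classical idea, which goes back to Specker \cite{Specker}, Chase \cite{Chase} and Dudley \cite{Dudley}.

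The second is that each point of a degree defines a well-ordering of the degree, but we may have no way of choosing a point. In that case we show that the relevant part of the degree is a disjoint union of $\omega$ copies of itself (Lemma \ref{l:compress}). This step is modelled on compressibility for countable Borel equivalence relations \cite{DJK}, and on the construction of a selector from a homomorphism in \cite{LZ}. We then apply the Eilenberg swindle in the manner of Pe{\l}czy\'nski \cite{Pel} and Bass \cite{Bass}. We also use the standard device of colouring by basic open sets \cite{KST}.

The model of Section \ref{s:model} is not new. It comes from \cite{SWY,BCSWY}, and we use the presentation and the amalgamation argument of Fatalini \cite{Fatalini}. The configuration of three generic points used there is adapted from \cite[Section 2]{LS}.

\section{Preliminaries}\label{s:prelim}

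Except in Section \ref{s:model}, we work in $\ZF$. Throughout, $K$ is a field. For a set $I$, we write $K^{(I)}$ for the space of functions $t\colon I\to K$ whose support $\supp(t)=\{i\mid t(i)\ne0\}$ is finite. If $J\subseteq I$, we regard $K^{(J)}$ as a subspace of $K^{(I)}$. For a vector space $Y$, we write $Y^{(\omega)}$ for the direct sum of $\omega$ copies of $Y$. A \textbf{direct summand} of a vector space is the range of a linear idempotent map on it.

\begin{definition}
A \textbf{Polish vector space} is a $K$-vector space $X$ with a translation-invariant metric $d$ such that every Cauchy sequence converges and some sequence $(a_k)_{k<\omega}$ is dense. We do not require scalar multiplication to be continuous.
\end{definition}

Fix such $X$, $d$ and $(a_k)_{k<\omega}$. Let $(O_i)_{i<\omega}$ be a canonical enumeration of the open balls with centre some $a_k$ and rational radius. The map $x\mapsto\{i\mid x\in O_i\}$ is injective, so it induces a linear order on $X$. Whenever we list a finite subset of $X$, or take its smallest element, we use this order.

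\begin{notation}
For $x\in X$ and $m<\omega$, let $\sm{x}{m}=x-a_k$, where $k$ is least with $d(x,a_k)<2^{-m}$. For every sequence $(x_m)_{m<\omega}$ in $X$, the series
\[ z_n=\sum_{m\ge n}\sm{x_m}{m} \]
converges, because its partial sums form a Cauchy sequence. Moreover, $z_n=\sm{x_n}{n}+z_{n+1}$.
\end{notation}

Fix a finite tuple $\pp$ of parameters that includes $K$, $X$, their operations, $d$ and $(a_k)_{k<\omega}$. In each application we add finitely many further objects to $\pp$. For a set $z$, let $\OD(z)$ be the class of sets that are definable from $\pp$, $z$ and ordinals. Here $z$ is a single parameter, and its elements are not allowed as parameters. We abbreviate $\OD(\emptyset)$ by $\OD$.

We need the following standard facts, which hold in $\ZF$ by reflection \cite{MS}.
\begin{itemize}
\item The relation $w\in\OD(z)$ is first-order definable from $\pp$.
\item There is a well-ordering $<_z$ of $\OD(z)$, defined from $\pp$ and $z$ by a formula that does not depend on $z$.
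\item A set definable from finitely many members of $\OD(z)$ belongs to $\OD(z)$. In particular, $w\in \OD(z)$ implies $\OD(w)\subseteq\OD(z)$.
\end{itemize}
Since the linear order on $X$ is in $\OD$, every element of a finite subset of $X$ that lies in $\OD(z)$ is itself in $\OD(z)$.

\begin{definition}
For $x,y\in X$, write $x\le y$ if $x\in\OD(y)$. This is a preorder. Its equivalence classes are called \textbf{degrees}, and $[x]$ is the degree of $x$. We use $\le$ and its strict part $<$ also for comparisons involving degrees. The least degree is $\zero=X\cap\OD$, and it contains every $a_k$.

A degree $q$ is \textbf{anchored} if some element of $q$ belongs to $\OD(q)$.
\end{definition}

\begin{remark}
If $c\in q$, then every element of $q$ is in $\OD(c)$. So $<_c$ well-orders $q$, and the map sending $c\in q$ to this well-ordering is in $\OD(q)$.

If $q$ is anchored, then $q\subseteq\OD(q)$, and $<_q$ well-orders $q$. If $q$ is not anchored, then $q\neq\zero$, and every nonempty subset of $q$ that lies in $\OD(q)$ is infinite.
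\end{remark}

The next lemma will take the place of Zorn's Lemma.

\begin{lemma}\label{l:max}
Let $\mathcal F\in\OD(z)$ be a family of sets that contains $\emptyset$ and is closed under unions of chains. Then $\mathcal F\cap\OD(z)$ has a maximal element under inclusion.
\end{lemma}

\begin{proof}
Start with $F_0=\emptyset$ and take unions at limit stages. Let $F_{\alpha+1}$ be the $<_z$-least member of $\mathcal F\cap\OD(z)$ that properly contains $F_\alpha$, if there is one. Each $F_\alpha$ is in $\mathcal F$. It is also in $\OD(z)$, being definable from $\pp$, $z$, $\mathcal F$ and $\alpha$. By Hartogs' theorem the recursion stops.
\end{proof}

\begin{lemma}\label{l:cover}
Let $q$ be a degree, let $S,U\subseteq q$, and let $(F_s)_{s\in S}$ be a family of finite subsets of $X$ that covers $U$. If $U$ and $(F_s)_{s\in S}$ are in $\OD(q)$, then there is an injection $U\to S\times\omega$ in $\OD(q)$.
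\end{lemma}

\begin{proof}
Send $u$ to $(s,j)$, where $s$ is the $<_u$-least element of $S$ with $u\in F_s$, and $u$ is the $j$-th element of $F_s$.
\end{proof}

\begin{lemma}\label{l:halve}
Suppose that $q$ is not anchored, and let $S\subseteq q$ be in $\OD(q)$. Then $\OD(q)$ contains a partition $S=S'\sqcup P$ and a bijection $S'\to P$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:max}, take a family $\mathcal M$ of pairwise disjoint two-element subsets of $S$ that is maximal among such families in $\OD(q)$. Let $A=S\setminus\bigcup\mathcal M$, and suppose that $A\neq\emptyset$. Then $A$ is infinite.

For $c\in A$, let $f(c)$ be the $<_c$-least element of $A\setminus\{c\}$. For $c'\in f[A]$, let $f^*(c')$ be the $<_{c'}$-least preimage of $c'$. Consider
\[ R=\{(f^*(c'),c')\mid c'\in f[A]\}. \]
Distinct pairs in $R$ differ in both coordinates, and the two coordinates of each pair are distinct. Choose disjoint balls $O_i,O_j$ such that $R\cap(O_i\times O_j)\ne\emptyset$. This intersection is in $\OD(q)$, and its members are pairwise disjoint as unordered pairs. Adding them to $\mathcal M$ contradicts maximality.

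So $\mathcal M$ covers $S$. Let $S'$ consist of the smaller elements of its members, and $P$ of the larger ones.
\end{proof}

\section{General setup}\label{s:general}

In this section we prove Theorem 1. We decompose a direct summand of $X$ into pieces indexed by degrees, and then find a definable basis of each piece. We keep the notation of Section \ref{s:prelim}.

\begin{definition}
A \textbf{coordinate system} on $X$ is a linear map $\sigma\colon X\to K^{(X)}$ such that, writing $\varphi_c(x)=\sigma(x)(c)$,
\[ x=\sum_{c\in X}\varphi_c(x)\,c \qquad\text{for all } x\in X. \]
We write $\supp(x)$ for the finite set $\supp(\sigma(x))$.
\end{definition}

A basis $B$ of $X$ gives a coordinate system whose supports are contained in $B$. The following is a form of the dual basis lemma.

\begin{lemma}\label{l:coord}
If $X$ is a direct summand of a vector space with a basis, then $X$ has a coordinate system.
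\end{lemma}

\begin{proof}
Let $B$ be a basis of the larger space, with coefficient functionals $b^*$, and let $\pi$ be a projection of that space onto $X$. Put
\[ \varphi_c(x)=\sum_{b\in B,\ \pi(b)=c}b^*(x). \]
Only finitely many $b^*(x)$ are nonzero, and $\sum_c\varphi_c(x)c=\pi\bigl(\sum_b b^*(x)b\bigr)=x$.
\end{proof}

From now on, $\sigma$ is a coordinate system that belongs to $\OD$. For each $x$, the finite set $\supp(x)$ is in $\OD(x)$. Therefore
\begin{equation}\label{e:below}
\varphi_c(x)\ne0\ \Longrightarrow\ c\le x .
\end{equation}
Applying this to the points $a_k\in\zero$, we obtain
\begin{equation}\label{e:small}
c\notin\zero\ \Longrightarrow\ \varphi_c(\sm{x}{m})=\varphi_c(x).
\end{equation}
The functionals $\varphi_c$ need not be continuous. We will use only their linearity.

\begin{definition}
A degree $q$ is \textbf{active} if there are $x,c\in q$ with $\varphi_c(x)\ne0$.
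\end{definition}

\begin{lemma}\label{l:wf}
Every nonempty set of active degrees has a minimal element.
\end{lemma}

\begin{proof}
Let $Z$ be the union of all sets of active degrees that have no minimal element, and suppose that $Z\ne\emptyset$. Then $Z\in\OD$ and $Z$ has no minimal element. In particular, $\zero\notin Z$. Let
\[ A=\{x\in X\mid [x]\in Z\text{ and }\supp(x)\cap[x]\ne\emptyset\}. \]
Every degree in $Z$ meets $A$.

We claim that for each $x\in A$ there is $x'\in A$ such that
\begin{equation}\label{e:next}
x'<x,\quad\text{and no }c\in\supp(x)\text{ satisfies both }[c]\in Z\text{ and }c\le x'.
\end{equation}
Indeed, the set $Z\cap\{[c]\mid c\in\supp(x)\}$ is finite and nonempty. Let $q$ be a minimal element of it. Then $q\le[x]$ by \eqref{e:below}. Take $q'\in Z$ with $q'<q$, and any $x'\in A\cap q'$.

Every such $x'$ is in $\OD(x)$, so we may let $N(x)$ be the $<_x$-least one. The function $N\colon A\to A$ is in $\OD$. Fix $x_0\in A$, and put $x_{n+1}=N(x_n)$. Let $c_n$ be the smallest element of $\supp(x_n)\cap[x_n]$, and let
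\[ z_n=\sum_{m\ge n}\sm{x_m}{m}. \]
The sequence $(x_m)_{m\ge n}$ is definable from $N$, $n$ and $x_n$. Hence $z_n\le x_n$.

Now fix $n$. Since $c_n\notin\zero$, \eqref{e:small} gives
\[ \varphi_{c_n}(z_0)=\sum_{m<n}\varphi_{c_n}(x_m)+\varphi_{c_n}(x_n)+\varphi_{c_n}(z_{n+1}). \]
For $m<n$ we have $[c_n]\in Z$ and $c_n\le x_{m+1}$, so $\varphi_{c_n}(x_m)=0$ by \eqref{e:next}. Also $z_{n+1}\le x_{n+1}<c_n$, so $\varphi_{c_n}(z_{n+1})=0$ by \eqref{e:below}. Thus
\[ \varphi_{c_n}(z_0)=\varphi_{c_n}(x_n)\ne0. \]
The points $c_n$ have distinct degrees, so $\supp(z_0)$ is infinite. This is a contradiction.
\end{proof}

\begin{notation}
For a degree $q$, let
\[ X_{\le q}=\spn\{x\mid x\le q\},\qquad X_{<q}=\spn\{x\mid x<q\}, \]
and define $\sigma_q\colon X\to K^{(q)}$ by $\sigma_q(x)=\sigma(x)\restriction q$. By \eqref{e:below} and linearity, the support of a vector in $X_{\le q}$ consists of points $c\le q$. Likewise, $\sigma_q$ vanishes on $X_{<q}$, and it vanishes on $X_{\le r}$ unless $q\le r$.

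Let $e\colon X\to X$ be a linear idempotent map in $\OD$, with range $Y$. Since $e(x)\le x$ for all $x$, both $X_{\le q}$ and $X_{<q}$ are invariant under $e$. Put
\[ Y_{\le q}=e[X_{\le q}],\qquad Y_{<q}=e[X_{<q}],\qquad T_q=\sigma_q[Y_{\le q}], \]
and define $\lambda_q\colon K^{(q)}\to Y_{\le q}$ by $\lambda_q(t)=\sum_{c\in q}t(c)\,e(c)$. All these objects are in $\OD(q)$.
\end{notation}

\begin{lemma}\label{l:decomp}
For each degree $q$, the map $\sigma_q\lambda_q$ is a projection of $K^{(q)}$ onto $T_q$. In particular, $\lambda_q$ is injective on $T_q$. Moreover,
\[ Y=\bigoplus_q\lambda_q[T_q]. \]
\end{lemma}

\begin{proof}
For $y\in Y_{\le q}$ we have $y=e(y)=\sum_{c\le q}\varphi_c(y)e(c)$. Hence
\begin{equation}\label{e:remainder}
y-\lambda_q\sigma_q(y)\in Y_{<q}.
\end{equation}
Applying $\sigma_q$, we see that $\sigma_q\lambda_q$ is the identity on $T_q$. Its range is contained in $T_q$ by definition. This proves the first assertion.

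To see that the sum is direct, suppose that $\sum_{r\in F}\lambda_r(t_r)=0$, where $F$ is a finite nonempty set of degrees and $0\ne t_r\in T_r$. Let $q$ be maximal in $F$. Applying $\sigma_q$ gives $t_q=0$, a contradiction.

Before showing that the sum is all of $Y$, we check that
\begin{equation}\label{e:active}
x\in\sum\{X_{\le q}\mid q\text{ is active and }q\le[x]\}\qquad\text{for every }x\in X.
\end{equation}
Let $c'\in\supp(x)$ have maximal degree among the elements of $\supp(x)$. Since
\[ 0\ne\varphi_{c'}(x)=\sum_{c\in\supp(x)}\varphi_c(x)\varphi_{c'}(c), \]
there is $c\in\supp(x)$ with $\varphi_{c'}(c)\ne0$. Then $c'\le c$, so $[c]=[c']$ by maximality. Thus $[c']$ is active, and $[c']\le[x]$. Every element of $\supp(x)$ is below some such $c'$, and \eqref{e:active} follows.

Let $Y'=\sum_q\lambda_q[T_q]$. By \eqref{e:active}, it suffices to show that $Y_{\le q}\subseteq Y'$ for all active $q$. If this fails, Lemma \ref{l:wf} gives a minimal active counterexample $q$. By \eqref{e:active} and minimality, $e(x)\in Y'$ for every $x<q$. So $Y_{<q}\subseteq Y'$. Now \eqref{e:remainder} gives $Y_{\le q}\subseteq Y'$, a contradiction.
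\end{proof}

It remains to find a basis of each $T_q$. For degrees that are not anchored, we use the completeness of $X$ a second time.

\begin{lemma}\label{l:compress}
Suppose that $q$ is not anchored and $S\subseteq q$. Let $(v_s)_{s\in S}\in\OD(q)$ be a family in $X$ such that $\varphi_s(v_s)=1$ for all $s\in S$, and $\varphi_{s'}(v_s)=0$ for distinct $s,s'\in S$. Then there is a bijection $S\to S\times\omega$ in $\OD(q)$.
\end{lemma}

\begin{proof}
We first define an equivalence relation on $S$ with countably infinite classes, and then select a point from each class.

Apply Lemma \ref{l:halve} repeatedly, always taking the $<_q$-least witnesses. This gives a sequence $(S_n,P_n,g_n)_{n<\omega}$ in $\OD(q)$ such that $S_0=S$, $S_n=S_{n+1}\sqcup P_n$, and $g_n\colon S_{n+1}\to P_n$ is a bijection. The sets $P_n$ are pairwise disjoint. Define $r_n\colon S\to S_n$ by $r_0(x)=x$ and
\[ r_{n+1}(x)=\begin{cases} r_n(x)&\text{if }r_n(x)\in S_{n+1},\\ g_n^{-1}(r_n(x))&\text{if }r_n(x)\in P_n.\end{cases} \]
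Then $r_n$ is the identity on $S_n$, and each of its fibres has $2^n$ elements. Write $x\mathrel{E}y$ if $r_n(x)=r_n(y)$ for some $n$, and hence for all larger $n$. This is an equivalence relation in $\OD(q)$.

For $x\in S$, put
\[ u_m(x)=g_m(r_{m+1}(x))\in P_m,\qquad z_n(x)=\sum_{m\ge n}\sm{v_{u_m(x)}}{m}. \]
Since $r_{m+1}(u_m(x))=r_{m+1}(x)$, we have $u_m(x)\mathrel{E}x$. Let
\[ G(x)=\{s\in S\mid \varphi_s(z_n(x))\ne0\text{ for all sufficiently large }n\}. \]
If $x\mathrel{E}y$, then $z_n(x)=z_n(y)$ for all large $n$. So $G(x)$ depends only on the class $[x]_E$.

As $q\ne\zero$, \eqref{e:small} gives, for $s\in S$,
\[ \varphi_s(z_n(x))=\begin{cases}\varphi_s(z_0(x))-1&\text{if }s\in\{u_m(x)\mid m<n\},\\ \varphi_s(z_0(x))&\text{otherwise.}\end{cases} \]
Hence $G(x)$ and $\{u_m(x)\mid m<\omega\}$ agree outside the finite set $\supp(z_0(x))$. It follows that
\[ G(x)\cap[x]_E\cap P_m \]
is finite for every $m$, and nonempty for all large $m$. Take the least $m$ for which this set is nonempty, and let $\tau(x)$ be its smallest element. Then $\tau\in\OD(q)$, $\tau(x)\mathrel{E}x$, and $\tau$ is constant on each $E$-class.

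Order the elements $y$ of $[x]_E$ by the least $n$ such that $r_n(y)=r_n(\tau(x))$, and break ties by the linear order of $X$. The class is infinite and the fibres of each $r_n$ are finite, so this order has type $\omega$. We obtain a bijection between $S$ and $\tau[S]\times\omega$ in $\OD(q)$. The lemma follows, using a recursive bijection between $\omega$ and $\omega\times\omega$.
\end{proof}

\begin{lemma}\label{l:piece}
For every degree $q$, the space $T_q$ has a basis that belongs to $\OD(q)$.
\end{lemma}

\begin{proof}
Write $T=T_q$. By Lemma \ref{l:decomp}, $T$ is spanned by the vectors $w_b=\sigma_q(e(b))$ for $b\in q$. If $q$ is anchored, go through $q$ in the order $<_q$, and keep $w_b$ whenever it is not in the span of the earlier vectors. This gives a basis in $\OD(q)$. So assume that $q$ is not anchored.

Call a family $(t_s)_{s\in S}$ in $T$ \emph{biorthogonal} if $S\subseteq q$, $t_s(s)=1$ for $s\in S$, and $t_s(s')=0$ for distinct $s,s'\in S$. We view such families as functions, ordered by inclusion. By Lemma \ref{l:max}, there is one that is maximal among the biorthogonal families in $\OD(q)$. Fix it, and let
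\[ U=\bigcup_{s\in S}\supp(t_s),\qquad \rho(t)=t-\sum_{s\in S}t(s)\,t_s\quad(t\in T). \]
Then $S\subseteq U\subseteq q$. The vector $\rho(t)\in T$ vanishes on $S$ and agrees with $t$ outside $U$.

\smallskip
\textbf{Step 1.} We show that $T\subseteq K^{(U)}$.

Otherwise the set
\[ A=\{c\in q\setminus U\mid w_b(c)\ne0\text{ for some }b\in q\} \]
is nonempty. For $c\in A$, let $b$ be the $<_c$-least witness, and put $t_c=w_b(c)^{-1}\rho(w_b)$. The family $(t_c)_{c\in A}$ is in $\OD(q)$. We have $t_c(c)=1$, and $t_c(s)=t_s(c)=0$ for all $s\in S$. Supports are finite, so for some $i$ the set
\[ A_i=\{c\in A\mid O_i\cap\supp(t_c)=\{c\}\} \]
is nonempty. If $c,c'\in A_i$ are distinct, then $c'\in O_i$, and hence $t_c(c')=0$. So $(t_s)_{s\in S\cup A_i}$ is a larger biorthogonal family in $\OD(q)$, a contradiction.

\smallskip
\textbf{Step 2.} We show that $S$, $U$ and $S\times\omega$ are in bijection by maps in $\OD(q)$.

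The vectors $v_s=\lambda_q(t_s)$ satisfy $\sigma_q(v_s)=t_s$. So Lemma \ref{l:compress} gives a bijection $S\to S\times\omega$ in $\OD(q)$. By Lemma \ref{l:cover}, $\OD(q)$ contains an injection $U\to S\times\omega$. Since $S\subseteq U$, the Cantor--Schr\"oder--Bernstein theorem applies. The bijection it produces is definable from the two injections.

\smallskip
\textbf{Step 3.} We show that $T$ is isomorphic to $F=K^{(S)}$ by a map in $\OD(q)$.

In this step, $\cong$ means that there is a linear isomorphism in $\OD(q)$. By Step 2,
\[ F\cong F\oplus F\cong F^{(\omega)}\cong K^{(U)}. \]
Let $T'=\{t\in T\mid t\restriction S=0\}$. The map $t\mapsto(t\restriction S,\rho(t))$ shows that $T\cong F\oplus T'$. By Step 1, the projection $\sigma_q\lambda_q$ restricts to a projection of $K^{(U)}$ onto $T$. If $T''$ is the kernel of this restriction, then $F\cong T\oplus T''$. Using this one isomorphism in every coordinate, we get
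\[ F\cong F^{(\omega)}\cong T^{(\omega)}\oplus (T'')^{(\omega)}\cong T\oplus T^{(\omega)}\oplus (T'')^{(\omega)}\cong T\oplus F. \]
Therefore
\[ T\cong F\oplus T'\cong F\oplus F\oplus T'\cong F\oplus T\cong F. \]
The image of the standard basis of $F$ is a basis of $T$ in $\OD(q)$.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}[$\ZF$]\label{t:summand}
Let $X$ be a Polish vector space which is a direct summand of a vector space with a basis. Then every direct summand $Y$ of $X$ has a basis.
\end{theorem}

\begin{proof}
By Lemma \ref{l:coord}, $X$ has a coordinate system $\sigma$. Let $e$ be a projection of $X$ onto $Y$, and include $\sigma$ and $e$ in $\pp$. For each degree $q$, let $C_q$ be the $<_q$-least basis of $T_q$ in $\OD(q)$, which exists by Lemma \ref{l:piece}. The definition of $<_q$ is uniform in $q$, so the function $q\mapsto C_q$ exists in $\ZF$. By Lemma \ref{l:decomp}, $\bigcup_q\lambda_q[C_q]$ is a basis of $Y$.
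\end{proof}

\begin{remark}
Some hypothesis on $X$ is necessary. Let $A=\bigcup_{n<\omega}\{b_n,b'_n\}$ be the set of atoms of the second Fraenkel model \cite[Chapter 4]{Jech}. The span $Y$ of the vectors $b_n-b'_n$ is a direct summand of $\QQ^{(A)}$. Suppose that $Y$ has a basis in the model. For some $k$, this basis is invariant under the group $G$ of permutations that preserve every pair and fix the first $k$ pairs pointwise. The basis splits into infinitely many finite $G$-orbits, whose sums are linearly independent and fixed by $G$. But the vectors of $Y$ fixed by $G$ form a space of dimension $k$. So $Y$ has no basis in the model. The Jech--Sochor theorem \cite[Chapter 6]{Jech} transfers this example to $\ZF$.
\end{remark}

\section{Main application: Hamel bases of $\RR^n$}\label{s:main}

We begin with the answer to Question \ref{q:SZ}.

\begin{theorem}[$\ZF$, corollary of Theorem \ref{t:summand}]\label{t:equiv}
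The following are equivalent.
\begin{enumerate}
\item $\RR$ has a Hamel basis.
\item $\RR^n$ has a Hamel basis for every $1\le n<\omega$.
\item $\RR^n$ has a Hamel basis for some $1\le n<\omega$.
\item $\RR\oplus Z$ has a Hamel basis for some $\QQ$-vector space $Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$ are immediate. For $(4)\Rightarrow(1)$, apply Theorem \ref{t:summand} with $K=\QQ$ and $X=Y=\RR$.
\end{proof}

\subsection{The cardinality of a basis}

The decomposition by degrees also lets us compare two bases. We return to an arbitrary Polish vector space $X$.

\begin{lemma}\label{l:slices}
Let $B\in\OD$ be a basis of $X$, and let $q$ be a degree.
\begin{enumerate}
\item The quotient map sends $B\cap q$ bijectively onto a basis of $X_{\le q}/X_{<q}$.
\item If $B\cap q$ is infinite, then $\OD(q)$ contains a bijection $B\cap q\to(B\cap q)\times\omega$.
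\end{enumerate}
\end{lemma}

\begin{proof}
Use the coordinate system given by $B$. By \eqref{e:below}, $X_{\le q}$ is spanned by $\{b\in B\mid b\le q\}$, and $X_{<q}$ is spanned by $\{b\in B\mid b<q\}$. This gives (1).

For (2), suppose first that $q$ is anchored. Then $<_q$ well-orders $B\cap q$ in some infinite order type $\alpha$. There is a bijection $\alpha\to\alpha\times\omega$ in $L$, and every constructible set is in $\OD$. If $q$ is not anchored, apply Lemma \ref{l:compress} with $S=B\cap q$ and $v_s=s$.
\end{proof}

\begin{theorem}[$\ZF$]\label{t:dimension}
If $B$ and $B'$ are bases of a Polish vector space, then $|B|=|B'|$.
\end{theorem}

\begin{proof}
Include $B$ and $B'$ in $\pp$. It suffices to show that, for each degree $q$, there is a bijection $B\cap q\to B'\cap q$ in $\OD(q)$. We can then take the $<_q$-least one for each $q$ and form the union.

By Lemma \ref{l:slices}(1), both sets give bases of $X_{\le q}/X_{<q}$. If one of them is finite, then both are finite of the same size, and we match them in increasing order.

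Suppose that both are infinite. For $b\in B\cap q$, the coefficient functional of $b$ with respect to $B$ vanishes on $X_{<q}$ but not on $X_{\le q}$. So it is nonzero at some element of $B'\cap q$. Thus the $B$-supports of the elements of $B'\cap q$ cover $B\cap q$. By Lemmas \ref{l:cover} and \ref{l:slices}(2), $\OD(q)$ contains injections
\[ B\cap q\longrightarrow(B'\cap q)\times\omega\longrightarrow B'\cap q. \]
By symmetry it contains an injection in the other direction, and hence a bijection.
\end{proof}

\subsection{An isomorphism between $\RR$ and $\RR^2$}

The next theorem gives an upper bound for the amount of choice in Question \ref{q:Forster}.

\begin{theorem}[$\ZF$]\label{t:iso}
Let $B$ be a Hamel basis of $\RR$. Then $|B\times\omega|=|B|$. Consequently, for every $1\le n<\omega$:
\begin{enumerate}
\item $\RR$, $\RR^n$ and $\RR^{(\omega)}$ are isomorphic as $\QQ$-vector spaces;
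\item $\RR$ is an internal direct sum of $\QQ$-subspaces of dimension $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $X=\RR$ and $K=\QQ$, and include $B$ in $\pp$. Every real algebraic number $\alpha$ is definable, so $\alpha x\le x$ for all $x\in\RR$. Hence $X_{\le q}/X_{<q}$ is a vector space over the field of real algebraic numbers. It is therefore either zero or infinite-dimensional over $\QQ$.

By Lemma \ref{l:slices}, each $B\cap q$ is empty or infinite, and $\OD(q)$ contains a bijection $B\cap q\to(B\cap q)\times\omega$. The union of the $<_q$-least such bijections is a bijection $B\to B\times\omega$. It follows that $|B|=|B\times n|$ as well.

The spaces $\RR^n$ and $\RR^{(\omega)}$ have bases indexed by $B\times n$ and $B\times\omega$, which gives (1). A bijection $B\times n\to B$ partitions $B$ into sets of size $n$, which gives (2).
\end{proof}

\begin{remark}
In the notation of \cite{LS}, item (2) is the statement $\Phi_n(\RR)$. We do not know whether $\Phi_2(\RR)$ yields a Hamel basis in $\ZF$. Nor do we know whether $\ZF$ proves that every Hamel basis of $\RR$ has cardinality $|\RR|$.
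\end{remark}

\section{A Hamel basis of $\RR$ with no Hamel basis of $\RR^\omega$}\label{s:model}

In this section we force over $L$. Let $\Coh$ be the finite support product of $\omega_1$ copies of Cohen forcing. We use two standard facts, for which see \cite[Section 2]{Fatalini}. Let $M$ be a model of $\mathsf{ZFC}$.
\begin{enumerate}
\item[(C1)] If $N$ is a $\Coh$-extension of $M$ and $u\in N$ is a real, then $N$ is a $\Coh$-extension of $M[u]$.
\item[(C2)] All $\Coh$-extensions of $M$ satisfy the same statements with parameters in $M$. In particular, a subset of $\omega$ that is definable in such an extension from parameters in $M$ belongs to $M$.
\end{enumerate}

Let $g$ be $\Coh$-generic over $L$. In $L[g]$, let $\PP$ be the set of all $p$ such that, for some $u\in\RR$, $p\in L[u]$ and $L[u]\models$ ``$p$ is a Hamel basis of $\RR$''. Order $\PP$ by reverse inclusion. Since $\RR\cap L[u]$ is the span of $p$, the model $L[u]$ is determined by $p$. We denote it by $M_p$.

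Let $h$ be $\PP$-generic over $L[g]$, let $H=\bigcup h$, and let
\[ W=L(\RR,H)^{L[g][h]}. \]
It is known that $\PP$ is $\sigma$-closed, and that $W$ is a model of $\ZF+\DC$ in which $H$ is a Hamel basis of $\RR$. See \cite{SWY}, or \cite[Corollary 6.2]{Fatalini} and its proof.

Finitely many conditions whose union is linearly independent have a common extension. Indeed, they all belong to one model $L[u]$, where the union extends to a basis. This gives the following form of amalgamation.

\begin{lemma}\label{l:amalg}
Let $p_1,\dots,p_k\in\PP$ extend $p\in\PP$. Suppose that whenever $y_i\in\RR\cap M_{p_i}$ and $y_1+\dots+y_k=0$, all the $y_i$ belong to $M_p$. Then $p_1,\dots,p_k$ have a common extension.
\end{lemma}

\begin{proof}
A linear relation in $\bigcup_i p_i$ can be written as $y_0+y_1+\dots+y_k=0$, where $y_0$ is a combination of elements of $p$, and $y_i$ is a combination of elements of $p_i\setminus p$ for $i\ge1$. Applying the hypothesis to $y_0+y_1,y_2,\dots,y_k$, we see that every $y_i$ is in $M_p$, and so in the span of $p$. As $p_i$ is independent, the combination giving $y_i$ is trivial for $i\ge1$. Then so is the one giving $y_0$.
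\end{proof}

The next lemma follows the proof of the key lemma of \cite[Section 2]{LS}, with the group $\ZZ^\omega$ in place of $\RR$. The conclusion is stronger here, because $\ZZ^\omega$ has arbitrarily small open subgroups.

\begin{lemma}\label{l:three}
Let $M$ be a model of $\mathsf{ZFC}$, and let $(x,y)\in\ZZ^\omega\times\ZZ^\omega$ be Cohen generic over $M$. Suppose that $y_1\in M[x]$, $y_2\in M[y]$ and $y_3\in M[x+y]$ are real numbers with $y_1+y_2+y_3=0$. Then $y_1,y_2,y_3\in M$.
\end{lemma}

\begin{proof}
For $s\in\ZZ^{<\omega}$, let $N_s$ be the set of its extensions in $\ZZ^\omega$. Let $G_k$ be the subgroup of sequences whose first $k$ entries are zero.

There are Borel functions $f_i\colon\ZZ^\omega\to\RR$ coded in $M$ with $y_1=f_1(x)$, $y_2=f_2(y)$ and $y_3=f_3(x+y)$. By genericity there is $k$ such that, for $s=x\restriction k$ and $t=y\restriction k$, the model $M$ satisfies
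\[ f_1(x')+f_2(y')+f_3(x'+y')=0\quad\text{for comeagre many }(x',y')\in N_s\times N_t. \]

Work in $M$. For $v\in G_k$, the map $(x',y')\mapsto(x'+v,y'-v)$ is a homeomorphism of $N_s\times N_t$. So for comeagre many $(x',y')$,
\[ f_1(x'+v)-f_1(x')=f_2(y')-f_2(y'-v). \]
By the Kuratowski--Ulam theorem, there is a real $\chi(v)$ such that $f_1(x'+v)-f_1(x')=\chi(v)$ for comeagre many $x'\in N_s$. The map $\chi\colon G_k\to\RR$ is a homomorphism. It is Borel, since the category quantifier preserves Borel sets \cite[16.1]{Kechris}, and it is therefore continuous \cite[9.10]{Kechris}. So for some $l\ge k$, the group $\chi[G_l]$ is bounded, and hence trivial.

Let $s'=x\restriction l$. For every rational $r$, the Borel set $\{x'\in N_{s'}\mid f_1(x')<r\}$ is invariant modulo meagre sets under translation by $G_l$. This group acts transitively on $N_{s'}$, so the set is meagre or comeagre in $N_{s'}$. Thus $f_1$ is constant on a comeagre subset of $N_{s'}$.

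Since $x$ is generic, $y_1=f_1(x)\in M$. By symmetry $y_2\in M$, and then $y_3\in M$.
\end{proof}

\begin{theorem}\label{t:model}
$W\models\ZF+\DC+$ ``$\RR$ has a Hamel basis'' $+$ ``$\RR^\omega$ has no Hamel basis''.
\end{theorem}

\begin{proof}
Suppose that $A\in W$ is a Hamel basis of $\RR^\omega$. Then $A$ is definable in $L[g][h]$ from $H$, a real $a\in L[g]$ and finitely many ordinals. Fix $p_0\in\PP$ forcing that this definition gives a Hamel basis $\dot A$ of $\RR^\omega$. Extending $p_0$, we may assume that $a\in M_{p_0}$. For $x\in\ZZ^\omega$, let $\dot f(x)\in2^\omega$ code the lexicographically increasing list of the $\dot A$-support of $x$, using a fixed Borel coding from $L$.

\smallskip
\textbf{Claim.} If $p$ extends $p_0$ and $x\in\ZZ^\omega\cap M_p$, then $p$ forces that the $\dot A$-support of $x$ is contained in $M_p$.
\smallskip

The poset $\PP$ and the canonical name for $H$ are definable without parameters. So ``$p'\in\PP$ forces $\dot f(x)(n)=i$'' is a statement $\theta(p',n,i)$ whose other parameters are $x$, $a$ and ordinals.

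Suppose that $p$ does not decide $\dot f(x)(n)$. By (C1) we can write $L[g]=M_p[g_0][g_1]$, with $g_0$ and $g_1$ mutually $\Coh$-generic over $M_p$. For $i=0,1$, the statement that some $p'$ extending $p$ satisfies $\theta(p',n,i)$ holds in $L[g]$. By (C2) it holds in $M_p[g_i]$. Let $p'_i$ be a witness there.

By (C1), both $M_p[g_i]$ and $L[g]$ are $\Coh$-extensions of $M_{p'_i}$. So $\theta(p'_i,n,i)$ holds in $L[g]$, by (C2). On the other hand, every real in $M_p[g_0]\cap M_p[g_1]$ belongs to $M_p$. Hence $p'_0$ and $p'_1$ are compatible by Lemma \ref{l:amalg}. This is impossible.

Thus $p$ decides every digit of $\dot f(x)$. The resulting real is definable in $L[g]$ from parameters in $M_p$, so it belongs to $M_p$. This proves the claim.

\smallskip
Let $M=M_{p_0}$. By (C1), $L[g]$ contains a pair $(x,y)\in\ZZ^\omega\times\ZZ^\omega$ that is Cohen generic over $M$. In each of $M[x]$, $M[y]$ and $M[x+y]$, extend $p_0$ to a Hamel basis of the reals of that model. By Lemmas \ref{l:three} and \ref{l:amalg}, these three conditions have a common extension $p^*$.

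Pass to a generic extension by a filter containing $p^*$, and take supports with respect to the interpretation of $\dot A$. By the claim,
\[ \supp(x)\subseteq M[x],\qquad\supp(y)\subseteq M[y],\qquad\supp(x+y)\subseteq M[x+y]. \]
Since $x=(x+y)-y$, each element of $\supp(x)$ also belongs to $M[y]$ or to $M[x+y]$. Both $(x,y)$ and $(x,x+y)$ are Cohen generic over $M$, so mutual genericity gives $\supp(x)\subseteq M$. Then $x$ is a finite rational combination of elements of $M$. So $x\in M$, a contradiction.
\end{proof}

\section{Appendix}

Theorem \ref{t:summand} places no restriction on the field of scalars. We give two applications with $K\ne\QQ$.

\subsection{Application 2: Number fields}

\begin{corollary}[$\ZF$]
Let $K\subseteq\RR$ be a finite extension of $\QQ$. Then $\RR$ has a basis over $K$ if and only if it has a basis over $\QQ$.
\end{corollary}

\begin{proof}
Let $k_1,\dots,k_n$ be a basis of $K$ over $\QQ$. If $B$ is a basis of $\RR$ over $K$, then the products $k_ib$ form a basis over $\QQ$.

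Conversely, a Hamel basis of $\RR$ gives a $K$-basis of $K\otimes_\QQ\RR$, where $K$ acts on the first factor. Let $k_1^*,\dots,k_n^*$ be the dual basis for the trace form. Then $x\mapsto\sum_i k_i\otimes k_i^*x$ is a $K$-linear right inverse of the multiplication map $K\otimes_\QQ\RR\to\RR$. So, as a $K$-vector space, $\RR$ is isomorphic to a direct summand of a space with a basis. Apply Theorem \ref{t:summand}.
\end{proof}

\subsection{Application 3: Banach spaces}

\begin{corollary}[$\ZF$]
Let $X$ be a separable real or complex Banach space that has an algebraic basis over its field of scalars. Then every complemented subspace of $X$ has an algebraic basis, and all algebraic bases of $X$ have the same cardinality.
\end{corollary}

\begin{proof}
The norm makes $X$ a Polish vector space. Apply Theorems \ref{t:summand} and \ref{t:dimension}.
\end{proof}

\end{document}
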